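\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{note}{Note}

\title{Calabi--Yau Superconformal Field Theories without Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a unitary rational $N=(2,2)$ superconformal field theory with central charge $9$, integral charges and Hodge numbers $h^{1,1}=h^{2,1}=0$. To do so, we attach a quadratic space over $\F_2$ to a code of boundary conditions for free fermions, and obtain modular invariant theories from its maximal totally singular subspaces. This lets us choose the discrete torsion so that every twisted chiral primary is removed. The theory has no supersymmetric marginal deformation, and describes a four dimensional $\mathcal N=2$ string vacuum whose only massless matter is the dilaton multiplet. The same method gives theories without moduli at central charge $3d$ for every $d\geq3$.
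\end{abstract}

\maketitle

\section{Introduction}

In this article we ask how few moduli a superconformal field theory of Calabi--Yau type can have. By this we mean a unitary $N=(2,2)$ theory with $c=3d$ and integral $U(1)$ charges that contains the two spectral flow operators. Such a theory has Hodge numbers $h^{p,q}$, which count its chiral primaries of charge $(p,q)$ \cite{LVW}. For $d=3$ its supersymmetric marginal deformations are counted by $h^{1,1}$ and $h^{2,1}$ \cite{Dixon}.

We have two reasons to ask whether both numbers can vanish. The first is Gepner's conjecture that these theories describe strings on Calabi--Yau manifolds \cite{Gepner}. A K\"ahler manifold has $h^{1,1}\geq1$, so the mirrors of rigid manifolds are exceptions \cite{CDP,AG}. They do however become geometric after a mirror transformation. A theory with $h^{1,1}=h^{2,1}=0$ would not be geometric on either side of the mirror, and could not be deformed into a theory that is. The second reason is the search for `string islands', vacua with no modulus but the dilaton \cite{DS,DH}. If the theory has no free fermions, type IIB strings compactified on it have $\mathcal N=2$ supersymmetry with
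\be\label{dictionary}
n_V=h^{2,1}\ ,\qquad n_H=h^{1,1}+1
\ee
vector multiplets and hypermultiplets. The extra hypermultiplet contains the dilaton.

The natural candidates are asymmetric orbifolds \cite{NSV}, and they have been searched by computer. Anastasopoulos, Bianchi, Morales and Pradisi \cite{ABMP} scanned $\Z_2^4$ orbifolds of the $SO(12)$ torus, and their smallest model has $(h^{1,1},h^{2,1})=(1,1)$. The recent classification \cite{FGP} contains further models with these numbers. Baykara, Hamada, Tarazi and Vafa \cite{BHTV} observed that the minimal matter content of $\mathcal N=2$ vacua seems to be $n_H+n_V=3$. They also found that a smaller model proposed in \cite{DJK} actually has $\mathcal N=3$ supersymmetry. We show that the absolute minimum is attained.

\begin{thm}\label{thmmain}
There is a Calabi--Yau theory with $c=9$ whose Hodge numbers are
$$
h^{0,0}=h^{3,0}=h^{0,3}=h^{3,3}=1\ ,\qquad h^{p,q}=0\ \text{ otherwise}\ .
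$$
More precisely, its only BPS vectors have charges in $\{0,\pm3\}\times\{0,\pm3\}$, and each such charge occurs once.
\end{thm}

The terms used here are defined in section~\ref{s:defs}. They include rationality, unitarity and modular invariance. By the usual physical dictionary, which plays no role in our proofs, Theorem~\ref{thmmain} gives a vacuum with $n_V=0$ and $n_H=1$. It also shows that Gepner's conjecture fails even up to mirror symmetry and supersymmetric deformation.

Call a theory \emph{rigid} if the vacuum is its only BPS vector with both charges in $\{0,\pm1\}$. Such a theory has neither free fermions nor marginal BPS fields. There are no rigid theories for $d\leq2$: for $d=1$ the product of the spectral flow operators is marginal, and for $d=2$ the elliptic genus forces $h^{1,1}>0$, see \cite{NW}. They exist in all other dimensions.

\begin{thm}\label{thmgeneral}
For every $d\geq3$ there is a rigid Calabi--Yau theory with $c=3d$. If $d$ is odd or sufficiently large, we can arrange that $h^{p,0}=h^{0,p}=0$ for $0<p<d$. If $d$ is sufficiently large, we can arrange in addition that every BPS vector other than the vacuum has $L_0+\bar L_0>d/10$.
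\end{thm}

We leave open whether, for odd $d\geq5$, the Hodge diamond can be reduced to its four corners.

Let us outline the construction. We work with real free fermions and the cubic supercurrent of \cite{ABK,KLT}. As in \cite{DS,ABMP}, independent reflections of the left and right movers remove the untwisted moduli, and shifts make twisted sectors massive. For $d=3$ the shifts in our model leave ground states in three families of sectors, one for each complex direction. We remove these by discrete torsion \cite{Vafa}, correlating a shift of the $k$-th two-torus with the reflection of the $(k+1)$-st. This cyclic pattern is that of the Hantzsche--Wendt manifold \cite{HW}.

The boundary conditions that achieve this violate one of the consistency rules imposed in \cite{ABMP}, namely that any four of them have an even number of fermions in common. We therefore do not use these rules, but construct the theory directly in the language of modular tensor categories. The only condition we need is that the boundary conditions form a triply even code. This is the non-chiral analog of a result of Lam and Yamauchi on framed vertex operator algebras \cite{DGH,LY}. Quadratic spaces were used to construct such algebras in \cite{LS}, and non-chiral code theories were studied in \cite{Mor1}.

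The sections are arranged as follows. Section~\ref{s:defs} contains the definitions and the results we quote. In section~\ref{s:codes} we attach a quadratic space to a triply even code. In section~\ref{s:susy} we add supersymmetry and locate the BPS vectors. Section~\ref{s:graphs} treats $d\geq4$, where shifts alone suffice. In section~\ref{s:nine} we construct the theory of Theorem~\ref{thmmain}.

\section{Condensable algebras and superconformal theories}\label{s:defs}

\subsection{Condensable algebras}
Let $V_L$ and $V_R$ be strongly rational, completely unitary vertex operator algebras (VOAs) of the same central charge \cite{Gui}. In our examples they are tensor powers of the Ising VOA. The category
$$
\cC=\Rep(V_L)\boxtimes\Rep(V_R)^{\mathrm{rev}}
$$
is a unitary modular category with twist $\theta=e^{2\pi i(L_0-\bar L_0)}$. Its Gauss sum $\sum_X\theta_X(\dim X)^2$ is positive, because the two central charges agree.

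A \emph{condensable algebra} is a connected, commutative, separable algebra $B$ in $\cC$ with trivial twist. We use the following facts \cite{KO,DMNO}.
\begin{enumerate}
\item The category $\cC_B^0$ of local $B$-modules is modular. It has positive quantum dimensions, positive Gauss sum, and global dimension $\dim\cC/(\dim B)^2$. The twist of a local module is that of the underlying object.
\item A condensable algebra in $\cC^0_B$ is also one in $\cC$, with the same local modules.
\item The direct sum of a group $N$ of invertible objects with trivial twist is a condensable algebra. If the ambient category is pointed, with group $A$ of simple objects, then its local modules form the pointed category of $N^\perp/N$.
\end{enumerate}
If $\cC_B^0$ is trivial, $B$ is called Lagrangian. Lagrangian algebras are the modular invariant rational conformal field theories over $V_L\otimes V_R$ \cite{Kong,KR}. They are automatically unitary \cite{CGGH}, see also \cite{BKL}.

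\subsection{Calabi--Yau theories}
A theory with fermions is specified by its bosonic Neveu--Schwarz fields.

\begin{defn}
A \emph{fermionic theory} is a condensable algebra $B$ with exactly four simple local modules $B,B',R,R'$, all invertible, whose twists are $1,-1,1,1$. Its Neveu--Schwarz sector is the superalgebra $H=B\oplus B'$, and its Ramond sector is $R\oplus R'$.
\end{defn}

The algebras $B\oplus R$ and $B\oplus R'$ are then Lagrangian. They are the two modular invariant bosonic projections of the theory.

\begin{defn}\label{defCY}
A \emph{Calabi--Yau theory of dimension $d$} is a fermionic theory with $c=3d$ and the following properties.
\begin{enumerate}
\item $H$ contains holomorphic fields $J,G^\pm$ that extend the left Virasoro algebra to the $N=2$ algebra, and antiholomorphic fields $\bar J,\bar G^\pm$ that do so on the right.
\item $J_0$ and $\bar J_0$ have integer eigenvalues on $H$. The operator $(-1)^{J_0-\bar J_0}$ is $+1$ on $B$ and $-1$ on $B'$.
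\item $H$ contains holomorphic vectors with $L_0=d/2$ and $J_0=\pm d$, and antiholomorphic vectors with $\bar L_0=d/2$ and $\bar J_0=\pm d$.
\end{enumerate}
\end{defn}

A joint eigenvector of $L_0,\bar L_0,J_0,\bar J_0$ in $H$ is \emph{BPS} if
\be
2L_0=|J_0|\ ,\qquad 2\bar L_0=|\bar J_0|\ .
\ee
For $p,q\geq0$ we let $h^{p,q}$ be the dimension of the space of BPS vectors of charge $(p,q)$. For a treatment of these notions in terms of full vertex algebras see \cite{Mor2}.

\section{Triply even codes and quadratic spaces}\label{s:codes}

Let $I=I_L\sqcup I_R$ be a set of real fermions with $|I_L|=|I_R|$. Each carries an Ising VOA, whose simple modules $1,\varepsilon,\sigma$ have weights $0,\frac12,\frac1{16}$. Let $V_L$ and $V_R$ be the tensor products over $I_L$ and $I_R$, so that $\dim\cC=4^{|I|}$. We identify subsets of $I$ with words in $\F_2^I$, write $\one$ for the all-ones word, and put
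$$
\|\alpha\|=|\alpha\cap I_L|-|\alpha\cap I_R|\ .
$$
The simple objects of $\cC$ are $m(\alpha,u)$ for disjoint $\alpha,u\subset I$. This object has $\sigma$ in the positions $\alpha$, $\varepsilon$ in the positions $u$, and $1$ elsewhere. Its twist is
\be\label{twist}
\theta_{m(\alpha,u)}=(-1)^{|u|}e^{2\pi i\|\alpha\|/16}\ .
\ee
The objects $m(0,v)$ are invertible, and the monodromy of $m(0,v)$ with $m(\alpha,u)$ is $(-1)^{|v\cap\alpha|}$.

Let $D\subset\F_2^I$ be a linear code with
\be\label{triply}
\one\in D\ ,\qquad \|\alpha\|\equiv0\pmod 8\quad\text{for all }\alpha\in D\ .
\ee
All words of $C=D^\perp$ have even weight, so $B_C=\bigoplus_{c\in C}m(0,c)$ is condensable. It is the $D$-invariant part of the free fermion theory, where $\alpha\in D$ acts by changing the sign of the fermions in $\alpha$.

A simple $B_C$-module $X$ that contains $m(\alpha,u)$ is a summand of the induced module $B_C\otimes m(\alpha,u)$. Hence all its constituents have the same $\alpha$, which we call the \emph{sector} $\pi(X)$. By the monodromy formula, $X$ is local exactly if $\pi(X)\in C^\perp=D$. In particular every $m(\alpha,u)$ with $\alpha\in D$ occurs in a simple local module.

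\begin{lem}\label{lem:pointed}
The simple local $B_C$-modules form an $\F_2$-vector space $A$ of order $|D|^2$ under fusion. Their twists are $(-1)^{q(X)}$ for a non-degenerate quadratic form $q$ on $A$, and $\pi:A\to D$ is linear and onto.
\end{lem}
\begin{proof}
By (\ref{twist}) and (\ref{triply}) all twists in $\cC^0_{B_C}$ are $\pm1$. A modular category with this property is pointed \cite{WW}; we recall the argument. Bantay's formula for the Frobenius--Schur indicator \cite{Bantay,NS} reads
$$
\nu_2(X)=\frac1{\dim\cC^0_{B_C}}\sum_{Y,Z}N_{YZ}^X\,\dim Y\,\dim Z\,\Bigl(\frac{\theta_Y}{\theta_Z}\Bigr)^2\ .
$$
Here the right-hand side equals $\dim X>0$. The left-hand side is $\pm1$ if $X$ is self-dual, and $0$ otherwise. So $X$ is self-dual and of dimension one. The number of simple objects is therefore the global dimension $4^{|I|}/|C|^2=|D|^2$, and $q$ is non-degenerate by modularity. Finally $\pi$ is additive by the Ising fusion rules.
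\end{proof}

We write $A$ additively and let $b(X,X')=q(X+X')+q(X)+q(X')$. The kernel of $\pi$ consists of the modules
$$
e(u)=B_C\otimes m(0,u)\ ,\qquad u\in\F_2^I/C\ ,
$$
which are subspaces of the free fermion Fock space. We only need to know $b$ on modules in disjoint sectors.

\begin{lem}\label{lem:disjoint}
Let $X,X'\in A$ contain $m(\alpha,u)$ and $m(\beta,v)$ respectively. If $\alpha\cap\beta=\emptyset$, then
\be\label{bformula}
b(X,X')=|u\cap\beta|+|v\cap\alpha|\pmod 2\ .
\ee
\end{lem}
\begin{proof}
The product $m(\alpha,u)\otimes m(\beta,v)$ is the simple object $m(\alpha+\beta,t)$ with $t=(u\setminus\beta)+(v\setminus\alpha)$. Induction is a tensor functor, so $X+X'$ is a summand of the module induced from this object, and has the same twist. By (\ref{twist}),
$$
q(X+X')=\tfrac18\|\alpha\|+\tfrac18\|\beta\|+|u\setminus\beta|+|v\setminus\alpha|\pmod2\ .
$$
Now subtract $q(X)=\frac18\|\alpha\|+|u|$ and $q(X')=\frac18\|\beta\|+|v|$.
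\end{proof}

\section{Constructing Calabi--Yau theories}\label{s:susy}

\subsection{Admissible codes}
Let $K_L=\{1,\dots,d\}$, $K_R=\{\bar1,\dots,\bar d\}$ and $K=K_L\sqcup K_R$. To each $j\in K$ we attach a \emph{block} of six fermions
$$
\chi_j^1,\ \chi_j^2,\ y_j^1,\ y_j^2,\ w_j^1,\ w_j^2\ ,
$$
which are left movers if $j\in K_L$ and right movers if $j\in K_R$. They make up the set $I$, and both central charges are $3d$.

For $x\in\F_2^K$ and $s=(s_j^1,s_j^2)_{j\in K}\in(\F_2^2)^K$, let $\alpha(x,s)$ be the word with entries
\be
x_j\ \text{ at }\chi_j^i\ ,\qquad s_j^i\ \text{ at }w_j^i\ ,\qquad x_j+s_j^i\ \text{ at }y_j^i\ .
\ee
If we think of $y_j^iw_j^i$ as the derivative of a boson, then $x_j$ is a chiral reflection of the $j$-th complex coordinate and $s_j$ is a chiral shift. The number of fermions of block $j$ in $\alpha(x,s)$ is
\be\label{count}
4\ \text{ if }x_j=1\ ,\qquad 2\,\#\{i:s_j^i=1\}\ \text{ if }x_j=0\ .
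\ee
Let $\kappa$ be the word consisting of all $y$'s and $w$'s. It has $x=0$ and all $s_j^i=1$.

\begin{defn}
A linear code $\Xi$ of words $\alpha(x,s)$ is \emph{admissible} if $\kappa\in\Xi$, and if for every word $\alpha=\alpha(x,s)$ in $\Xi$
\begin{enumerate}
\item $|x\cap K_L|$ and $|x\cap K_R|$ are even, and
\item $\|\alpha\|\equiv0\pmod8$.
\end{enumerate}
We denote by $P\subset\F_2^K$ the space of all $x$ that occur in $\Xi$.
\end{defn}

Fix an admissible code. It does not contain $\one$, and $D=\Xi+\langle\one\rangle$ satisfies (\ref{triply}) because $\|\one+\alpha\|=-\|\alpha\|$. Let $A$, $q$ and $b$ be as in section~\ref{s:codes}. The words of odd weight orthogonal to $\Xi$ form one coset of $C$. Let $f=e(u)$ for $u$ in this coset, for instance $u=\{\chi_1^1,y_1^1,w_1^1\}$. Then $q(f)=1$, and $B_C\oplus f$ is the $\Xi$-invariant part of the free fermion theory. By (\ref{bformula}),
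$$
A_{\NS}:=\pi^{-1}(\Xi)=f^\perp\ .
$$

\subsection{Supersymmetry and charges}
For $j\in K_L$ define the complex fermion $\psi_j^\pm=(\chi_j^1\pm i\chi_j^2)/\sqrt2$ and the complex boson $a_j^\pm=i(y_j^1w_j^1\pm iy_j^2w_j^2)/\sqrt2$. The fields
\be
J=\sum_{j\in K_L}J^{(j)}\ ,\qquad J^{(j)}=\ :\!\psi_j^+\psi_j^-\!:\ ,\qquad G^\pm=\sqrt2\sum_{j\in K_L}\psi_j^\pm a_j^\mp
\ee
form the standard free field realization of the $N=2$ algebra with $c=3d$. Its Virasoro field is that of all $6d$ fermions, since the Sugawara field of $iy_j^iw_j^i$ is the Virasoro field of the pair $y_j^i,w_j^i$. The spectral flow operators are $\prod_{j\in K_L}\psi_j^\pm$. We make the same definitions on the right.

All these fields are $\Xi$-invariant. Indeed $\alpha(x,s)$ multiplies both $\psi_j^\pm$ and $a_j^\pm$ by $(-1)^{x_j}$, and $x$ has even weight on each side. So they lie in $B_C\oplus f$, and the currents $J^{(j)}$ lie in $B_C$.

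The even part of the fermion pair $\chi_j^1,\chi_j^2$ is the lattice VOA $V_{2\Z}$, and it is contained in $B_C$. Let $Q_j$ be the eigenvalue of $J_0^{(j)}$. From the four simple modules of $V_{2\Z}$ we read off that
\begin{itemize}
\item $Q_j$ is even on the Ising modules $(1,1)$ and $(\varepsilon,\varepsilon)$, and odd on $(\varepsilon,1)$ and $(1,\varepsilon)$;
\item $Q_j\in\frac12+\Z$ on $(\sigma,\sigma)$;
\item a vector of charge $Q_j$ has weight at least $Q_j^2/2$ with respect to this pair.
\end{itemize}
In particular $J_0$ and $\bar J_0$ are integral on every $X\in A_{\NS}$.

The set of all $\chi$'s is the word $\one+\kappa\in D$, so every word of $C$ contains an even number of $\chi$'s. Hence $(-1)^{J_0-\bar J_0}$ is trivial on $B_C$, and acts on the simple module $X\in A_{\NS}$ by a sign $(-1)^{\ell(X)}$. Intertwining operators conserve $J_0$ and $\bar J_0$, so $\ell:A_{\NS}\to\F_2$ is linear. We have $\ell(f)=1$. Therefore
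\be
\tilde q=q+\ell
\ee
is a quadratic form on $A_{\NS}$ with polar form $b$ and $\tilde q(f)=0$. It descends to a non-degenerate form on
$$
\bar A=A_{\NS}/\langle f\rangle\ ,\qquad \dim\bar A=2\dim\Xi\ .
$$

\begin{lem}\label{lem:plus}
$(\bar A,\tilde q)$ has a totally singular subspace of dimension $\dim\Xi$.
\end{lem}
\begin{proof}
The number $\ell(e(u))$ is the parity of the number of $\chi$'s in $u$, so $\tilde q(e(u))=|u\cap\kappa|$. The modules $e(u)$ with $|u\cap\kappa|$ even thus give a totally singular subspace of $\bar A$ of dimension $\dim\Xi-1$. Let $Z\in A$ contain $m(\kappa,0)$. Then $q(Z)=\ell(Z)=0$, and $Z$ is orthogonal to this subspace by (\ref{bformula}). It does not lie in it, since $\pi(Z)\neq0$.
\end{proof}

\begin{prop}\label{prop:theory}
Let $M\subset A_{\NS}$ be the preimage of a maximal totally singular subspace of $(\bar A,\tilde q)$. Then $H_M=\bigoplus_{X\in M}X$ is the Neveu--Schwarz sector of a Calabi--Yau theory of dimension $d$.
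\end{prop}
\begin{proof}
On $M$ we have $q=\ell$ and $b=0$. The kernel $N$ of $\ell|_M$ has index two and does not contain $f$. By Lemma~\ref{lem:plus}, $|N|=|\Xi|=|D|/2$. Since $q$ vanishes on $N$, the object $B=\bigoplus_{X\in N}X$ is a condensable algebra. Its simple local modules are indexed by $N^\perp/N$, which has order $|A|/|N|^2=4$.

There are two non-degenerate quadratic forms on $\F_2^2$. Only the one with values $0,1,0,0$ has positive Gauss sum, so $B$ is a fermionic theory. The class of $f$ has twist $-1$, which gives $B'=\bigoplus_{X\in N+f}X$ and $B\oplus B'=H_M$. Properties (1) and (3) of Definition~\ref{defCY} hold because $H_M$ contains $B_C\oplus f$. Property (2) holds by the definition of $N$.
\end{proof}

In orbifold language, the choice of $M$ includes the choice of discrete torsion.

\subsection{BPS vectors}
The space of BPS vectors of $H_M$ of given charges is the direct sum of its intersections with the modules $X\in M$. We can thus treat one module at a time.

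\begin{lem}\label{lem:BPS}
Suppose $X\in A_{\NS}$ lies in the sector $\alpha=\alpha(x,s)$ and contains a BPS vector $v\neq0$.
\begin{enumerate}
\item If $x_j=0$, then $s_j^1=s_j^2=0$.
\item $X$ contains an object $m(\alpha,u)$ where $u$ consists only of $\chi$'s.
\item The charges of $v$ satisfy $|J_0|\geq\frac12|x\cap K_L|$ and $|\bar J_0|\geq\frac12|x\cap K_R|$.
\item If $\alpha=0$, then $v$ is a linear combination of monomials
\be\label{monomial}
\prod_{j\in S\cap K_L}\psi_j^{\epsilon}\prod_{j\in S\cap K_R}\psi_j^{\bar\epsilon}\ ,\qquad S\subset K\ ,\quad \epsilon,\bar\epsilon\in\{+,-\}\ .
\ee
\end{enumerate}
\end{lem}
\begin{proof}
The charges $Q_j$, the weights of the pairs $\chi_j^1,\chi_j^2$, and the weights of the individual $y$'s and $w$'s are commuting diagonalizable operators. We may assume that $v$ is a joint eigenvector. Let $h_j$ be the total weight of block $j$.

If $x_j=0$, then $Q_j\in\Z$ and $h_j\geq Q_j^2/2\geq|Q_j|/2$. Equality requires $|Q_j|\leq1$ and weight zero for the four fermions $y_j^i,w_j^i$. In particular it requires $s_j^1=s_j^2=0$.

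If $x_j=1$, then exactly two of these four fermions lie in $\alpha$, and
$$
h_j\geq\tfrac12Q_j^2+\tfrac18=\tfrac12|Q_j|+\tfrac12\bigl(|Q_j|-\tfrac12\bigr)^2\ .
$$
So again $h_j\geq|Q_j|/2$. Equality requires $|Q_j|=\frac12$, weight $\frac1{16}$ for the two fermions in $\alpha$, and weight zero for the other two.

Since $v$ is BPS, equality holds in every block, and the non-zero $Q_j$ on each side have the same sign. This gives (1), (3) and (4). No $y$ or $w$ has weight in $\frac12+\Z$, which gives (2).
\end{proof}

We call a BPS vector \emph{untwisted} if its sector is $0$, and \emph{twisted} otherwise. Put $e_j=e(\{\chi_j^1\})=e(\{\chi_j^2\})$, and let $W\subset\bar A$ be the span of the images of the $e_j$. It is totally singular, since $\tilde q(e(u))=|u\cap\kappa|$.

\begin{prop}\label{prop:choice}
Let $Y\subset\bar A$ be totally singular and orthogonal to $W$, with $Y\cap W=0$. Then $M$ in Proposition~\ref{prop:theory} can be chosen such that
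\begin{enumerate}
\item every $X\in M$ is orthogonal to $Y$, and
\item the untwisted BPS vectors of $H_M$ are spanned by the monomials (\ref{monomial}) with $S\in P^\perp$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:plus} and Lemma~\ref{lem:witt} in the appendix, there is a maximal totally singular subspace of $\bar A$ that contains $Y$ and meets $W$ trivially. Let $M$ be its preimage. Then (1) is clear. The monomial (\ref{monomial}) lies in the module $\sum_{j\in S}e_j$. This module belongs to $M$ exactly if it is $0$ or $f$, that is, if the word $\{\chi_j^1:j\in S\}$ is orthogonal to $\Xi$. This means $S\in P^\perp$.
\end{proof}

Let $P_0$ be the space of all $x$ with even weight on both sides. Then
\be\label{P0}
P_0^\perp=\{\emptyset,K_L,K_R,K\}\ .
\ee
So for $P=P_0$ the only untwisted BPS vectors are the vacuum, the spectral flow operators and their left-right products. It remains to deal with the twisted ones.

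\section{Warm-up: Theories with $d\geq4$}\label{s:graphs}

In this section we take $Y=0$ and obtain the shifts from a graph. Let $\Gamma$ be the adjacency matrix over $\F_2$ of a simple graph on $K$ in which all degrees have the same parity, and let $P\subset P_0$ be a subspace. Define
\be
\Xi=\bigl\{\alpha(x,s)\ :\ x\in P,\ \beta\in\F_2,\ s_j^1=s_j^2=(\Gamma x)_j+\beta\bigr\}\ .
\ee

\begin{lem}
$\Xi$ is admissible. A non-zero sector can contain a BPS vector only if $x\neq0$ and $\Gamma x$ is constant on $K\setminus x$.
\end{lem}
\begin{proof}
We get $\kappa$ for $x=0$ and $\beta=1$. By (\ref{count}), $\|\alpha\|$ is divisible by four, and modulo two
$$
\tfrac14\|\alpha\|\equiv|x|+\sum_{j\notin x}s_j^1\equiv|x|+\one^T\Gamma x+x^T\Gamma x+\beta(2d-|x|)\ .
$$
Every term is even: $|x|$ is even, $\Gamma$ is alternating, and $\one^T\Gamma$ is $0$ or $\one^T$. The second claim is Lemma~\ref{lem:BPS}(1).
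\end{proof}

Together with Theorem~\ref{thmmain}, the following three families prove Theorem~\ref{thmgeneral}. In each case $M$ is given by Proposition~\ref{prop:choice}.

\subsection{Even $d\geq4$}
Take $\Gamma=0$ and $P=\{\emptyset,K_L,K_R,K\}$. Then $P^\perp=P_0$, so untwisted BPS vectors have even charges on both sides. By Lemma~\ref{lem:BPS}(3), twisted ones have a charge of absolute value at least $d/2\geq2$. The theory is rigid.

\subsection{Odd $d\geq5$}
Take $P=P_0$. Let the graph consist of a $d$-cycle on $K_L$ and the edges $\{k,\bar k\}$. All degrees are odd, and with indices modulo $d$
$$
(\Gamma x)_k=x_{\bar k}+x_{k-1}+x_{k+1}\ ,\qquad(\Gamma x)_{\bar k}=x_k\ .
$$
Suppose that $\Gamma x$ is constant on $K\setminus x$.

If $x\subset K_L$, then $x_k$ is independent of $k$. As $|x|$ is even and $d$ is odd, $x=0$. The same argument applies if $x\subset K_R$.

Next let $x$ have weight two on each side. Since $d\geq5$, there is a $k$ with $x_k=x_{\bar k}=0$, so the constant is $0$. Hence $x_{\bar k}=0$ implies $x_k=0$, and by comparing weights $x_k=x_{\bar k}$ for all $k$. It follows that $x_{k-1}=x_{k+1}$ whenever $x_k=0$. But the $d-2\geq3$ zeros of $x$ on the cycle form at most two runs, so one run has length at least two. Its first element $k$ has $x_{k-1}=1$ and $x_{k+1}=0$, a contradiction.

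By Lemma~\ref{lem:BPS}(3), a twisted BPS vector therefore has $|J_0|\geq1$, $|\bar J_0|\geq1$ and $|J_0|+|\bar J_0|\geq3$. With (\ref{P0}) this shows that the theory is rigid and that $h^{p,0}=h^{0,p}=0$ for $0<p<d$.

\subsection{Large $d$}
Take $P=P_0$, and choose $\Gamma$ uniformly from the vector space of graphs on $K$ with all degrees even. Fix $x\neq0$ such that $U=K\setminus x$ is non-empty. Adding a triangle with one vertex in $x$ and two vertices $j,j'\in U$ changes $(\Gamma x)|_U$ exactly at $j$ and $j'$. So the image of the linear map $\Gamma\mapsto(\Gamma x)|_U$ has at least $2^{|U|-1}$ elements, and $\Gamma x$ is constant on $U$ with probability at most $2^{2-|U|}$.

The sum of these bounds over all $x$ contained in $K_L$ or in $K_R$ is at most $8(3/4)^d$. The binary entropy of $0.22$ is less than $0.765$, so there are at most $2^{1.53d}$ words with $|x|\leq0.44d$. The sum over those is at most $2^{2-0.03d}$.

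For large $d$ there is thus a graph for which none of these non-zero $x$ gives a BPS vector. By Lemma~\ref{lem:BPS}(3), every twisted BPS vector then has non-zero charge on both sides and
$$
L_0+\bar L_0\geq|x|/4>0.11\,d\ .
$$
By (\ref{P0}), the untwisted ones other than the vacuum have charges in $\{0,\pm d\}$ and $L_0+\bar L_0\geq d/2$. This proves the claims of Theorem~\ref{thmgeneral} for large $d$.

\section{An example with $c=9$}\label{s:nine}

We now let $d=3$ and take indices modulo $3$.

\subsection{The code}
For $x\in P_0$ and $\beta\in\F_2^3$ put
$$
z_k=x_{k+1}+x_{\overline{k+1}}\ ,
$$
and define the shifts by
\be\label{shifts}
(s_k^1,s_k^2)=(\beta_k+z_k+x_{\bar k},\ \beta_k+z_k)\ ,\qquad
(s_{\bar k}^1,s_{\bar k}^2)=(\beta_k+x_k,\ \beta_k)\ .
\ee
These depend linearly on $(x,\beta)$. The words $\alpha(x,s)$ thus form a code $\Xi$ of length $36$ and dimension $7$, with $P=P_0$.

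\begin{lem}
$\Xi$ is admissible.
\end{lem}
\begin{proof}
We get $\kappa$ for $x=0$ and $\beta=(1,1,1)$. By (\ref{count}), the blocks $k$ and $\bar k$ together contribute to $\|\alpha\|$ as follows:
$$
\begin{array}{c|cccc}
(x_k,x_{\bar k})&(1,1)&(1,0)&(0,1)&(0,0)\\ \hline
\text{contribution mod }8&0&2&-2&4z_k
\end{array}
$$
Write $x^L=(x_1,x_2,x_3)$ and $x^R=(x_{\bar1},x_{\bar2},x_{\bar3})$. Each has weight $0$ or $2$, and
$$
\|\alpha\|\equiv2\bigl(|x^L|-|x^R|\bigr)+4\sum_{k:\ x_k=x_{\bar k}=0}z_k\pmod8\ .
$$
If $x^L=x^R$, then $z=0$ and both terms vanish. If $x^L$ and $x^R$ are distinct and non-zero, they have equal weight and no common zero, so again both terms vanish. If exactly one of them is non-zero, the first term is $\pm4$. The non-zero vector then vanishes at a single position $k$ and equals $1$ at $k+1$. So $z_k=1$ and the second term is $4$.
\end{proof}

Let $\gamma_k\in\Xi$ be the word with $x=0$ and with $\beta$ the $k$-th unit vector. It consists of the eight $y$'s and $w$'s in the blocks $k$ and $\bar k$.

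\begin{lem}\label{lem:sectors}
If a non-zero sector $\alpha\in\Xi$ contains a BPS vector, then there is a $k$ such that $\alpha\cap\gamma_k=\emptyset$ and $\chi_{k+1}^1\in\alpha$.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:BPS}(1). If $x_k=0$, then $x_{\bar k}=s_k^1+s_k^2=0$. If $x_{\bar k}=0$, then $x_k=s_{\bar k}^1+s_{\bar k}^2=0$. Hence $x^L=x^R$ and $z=0$. Moreover $\beta_k=s_k^2=0$ whenever $x_k=0$. If $x=0$, this gives $\alpha=0$. Otherwise there is exactly one $k$ with $x_k=0$. Then $\alpha$ misses the blocks $k$ and $\bar k$, and $x_{k+1}=1$.
\end{proof}

\subsection{Discrete torsion}
For $k=1,2,3$ choose $Y_k\in A$ containing the object
\be
m\bigl(\gamma_k,\{\chi_{k+1}^1\}\bigr)\ .
\ee
Let $Y\subset\bar A$ be the span of their images.

\begin{lem}
$Y$ is totally singular and orthogonal to $W$, and $Y\cap W=0$.
\end{lem}
\begin{proof}
Since $\|\gamma_k\|=0$, we have $q(Y_k)=1$ by (\ref{twist}). On the above object $Q_{k+1}$ is odd and all other $Q_j$ are even, so $\ell(Y_k)=1$. Thus $\tilde q(Y_k)=0$. The words $\gamma_k$ are pairwise disjoint and contain no $\chi$. By (\ref{bformula}) this gives $b(Y_k,Y_l)=0$ for $k\neq l$, and $b(Y_k,e_j)=0$ for all $j$. Finally $\pi$ vanishes on $W$, and it is injective on $Y$ because the $\gamma_k$ are linearly independent.
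\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Choose $M$ as in Proposition~\ref{prop:choice} for this $Y$. By Proposition~\ref{prop:theory}, $H_M$ is a Calabi--Yau theory with $c=9$.

Suppose that $X\in M$ lies in a sector $\alpha\neq0$ and contains a BPS vector. Take $k$ as in Lemma~\ref{lem:sectors}. By Lemma~\ref{lem:BPS}(2), $X$ contains an object $m(\alpha,u)$ with $u\cap\gamma_k=\emptyset$. Since $\alpha$ and $\gamma_k$ are disjoint, (\ref{bformula}) gives
$$
b(X,Y_k)=|u\cap\gamma_k|+|\{\chi_{k+1}^1\}\cap\alpha|=1\ .
$$
This contradicts Proposition~\ref{prop:choice}(1). So all BPS vectors are untwisted. By Proposition~\ref{prop:choice}(2) and (\ref{P0}) they are spanned by the nine products of one of $1$, $\psi_1^\pm\psi_2^\pm\psi_3^\pm$ with one of $1$, $\psi_{\bar1}^\pm\psi_{\bar2}^\pm\psi_{\bar3}^\pm$. Their charges are the nine elements of $\{0,\pm3\}\times\{0,\pm3\}$.
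\end{proof}

\begin{note}
The entries of a word of $\Xi$ at the eight fermions of $\gamma_k$ are $\beta_k$ plus the eight linear combinations of $x_k,x_{\bar k},z_k$. These three functionals are independent. Hence there are three words of $\Xi$ whose intersection with $\gamma_k$ is a single fermion. This is the violation of the four-fold intersection rule mentioned in the introduction. The same happens for the Reed--Muller code $RM(1,4)$, which is the code of an Ising frame of the $E_8$ lattice VOA \cite{DGH}.
\end{note}

\appendix

\section{Totally singular subspaces}

\begin{lem}\label{lem:witt}
Let $\bar A$ be a non-degenerate quadratic space over $\F_2$ with a totally singular subspace of half its dimension. Let $Y$ and $W$ be mutually orthogonal totally singular subspaces with $Y\cap W=0$. Then there is a totally singular subspace of half the dimension that contains $Y$ and meets $W$ trivially.
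\end{lem}
\begin{proof}
By Witt's theorem all maximal totally singular subspaces have the same dimension. So $Y^\perp/Y$ is an orthogonal sum of hyperbolic planes. The space $W$ embeds into it as a totally singular subspace. By Witt's theorem again, there is a hyperbolic basis $a_1,a_1',\dots,a_r,a_r'$ of $Y^\perp/Y$ such that the image of $W$ lies in the span of the $a_i$. The preimage in $Y^\perp$ of the span of the $a_i'$ has the required properties.
\end{proof}

\end{document}
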